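\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Tangent lines of $K3$ surfaces and isogenies]{Tangent lines of $K3$ surfaces and isogenies of generic hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two generic hyperk\"ahler manifolds $M$ and $N$ of $K3^{[4]}$ type, we prove that every Hodge isometry between them defined over $\Z[1/2]$ is induced, up to a scalar, by a finite holomorphic map. The map goes from $M$ to a singular symplectic variety with the same periods as $N$. The same holds for $K3^{[3]}$ type over $\Z[1/3]$. The maps are built by deforming two classical correspondences, given by tangent lines of sextic and quartic $K3$ surfaces. As a consequence, generic deformations of singular moduli spaces of sheaves on $K3$ surfaces can contain subvarieties meeting the smooth locus, whereas generic deformations of Hilbert schemes contain none.
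\end{abstract}

\maketitle

\section{Introduction}

The general $K3$ surfaces of degree $6$ and $4$ have equations
\[
X:\ Q=F=0\ \text{ in }\PP^4,\qquad\qquad X:\ F=0\ \text{ in }\PP^3 ,
\]
where $Q$ is a quadric and $F$ has degree $m+1$, with $m=2$ in the first case and $m=3$ in the second. Through a general point $x$ of $X$ pass two lines $\ell$ such that
\begin{equation}\label{eq:line}
\ell\cdot X=mx+y
\end{equation}
for some point $y$. Each branch of $x\mapsto y$ multiplies the holomorphic $2$-form by $-m$, as multiplication by $-m$ does on an elliptic $K3$ surface. We use this correspondence to realise Hodge isometries by holomorphic maps.

Shafarevich asked whether two $K3$ surfaces whose rational transcendental lattices are Hodge isometric, up to scaling, are related by a dominant rational map \cite{Nik}. The answer is positive in Picard number $20$ by Shioda and Inose \cite{SI}, \cite{In}, and in Picard number $19$ by \cite{Nik}. Ma \cite{Ma} proved it when the target is dominated by a Kummer surface. In \cite{BL}, Bertin and Lecacheux determine the $2$-isogenies coming from the elliptic fibrations of the Ap\'ery-Fermi pencil and compare them with isometries, by means of a theorem of Boissi\`ere, Sarti and Veniani \cite{BSV}. All these maps need special curves on the surface. For the very general projective $K3$ surface, Chen's preprint \cite{Ch} excludes rational self-maps of degree greater than one.

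With algebraic cycles in place of maps much more is known. Rational Hodge isometries are algebraic for projective $K3$ surfaces by Buskin \cite{Bu}, and for projective manifolds of $K3^{[n]}$ type by Markman \cite{Mar2}. The preprint \cite{O} treats all Hodge classes on products of projective $K3$ surfaces.

One may therefore ask if an isometry can be induced by a \emph{map} when the varieties have no special geometry. The extreme case is a generic manifold $N$ of $K3^{[n]}$ type (Definition \ref{def:gen}), which has no nontrivial line bundle. A dominant map between two such manifolds is bimeromorphic (Proposition \ref{prop:conv}), so the target has to be enlarged, and there is a canonical way to do it. For each $j\ge1$ there is a unique symplectic variety $N_j$ with the same periods as $N$ which is a locally trivial deformation of a moduli space of sheaves on a $K3$ surface with Mukai vector $jv$, where $v$ is primitive and $v^2=2n-2$. We have
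\[
N_1=N,\qquad H^2(N_j,\Z)=H^2(N,\Z),\qquad \dim N_j=(2n-2)j^2+2 .
\]

Let $m$ be a prime. An orientation preserving Hodge isometry $\psi:H^2(N,\Q)\to H^2(M,\Q)$ will be called an \emph{$m$-isogeny} if the intersection of $H^2(M,\Z)$ and $\psi H^2(N,\Z)$ has index $m$ in both. The condition on orientations only fixes a sign, since either $\psi$ or $-\psi$ satisfies it. Our results are the following.

\begin{theorem}\label{thm:1}
Let $(n,m,k)$ be $(4,2,14)$ or $(3,3,26)$. Let $M$ and $N$ be generic manifolds of $K3^{[n]}$ type and let $\psi:H^2(N,\Q)\to H^2(M,\Q)$ be an $m$-isogeny.

Then for every $j\geq 1$ there is a finite holomorphic map
\[
g:M_j\longrightarrow N_{jk}\qquad\text{with}\qquad g^*=2m\,\psi .
\]
Outside an analytic subset of codimension at least $2$, the map $g$ is an immersion into the smooth locus of $N_{jk}$.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $(n,m,k)$, $M$ and $N$ be as above. Let
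\[
\psi:H^2(N,\Z[1/m])\longrightarrow H^2(M,\Z[1/m])
\]
be any orientation preserving Hodge isometry. Then there are an integer $r\ge0$ and a finite holomorphic map $g:M\to N_{k^r}$ with $g^*=(2m)^r\psi$.
\end{theorem}

Verbitsky \cite{V2} proved that a generic deformation of the Hilbert scheme of a $K3$ surface has no proper subvariety of positive dimension. For $j\geq2$ the variety $N_j$ contains its singular strata. Theorem \ref{thm:1} shows that these are not always the only subvarieties (Corollary \ref{cor:sub}).

We do not settle Shafarevich's question for the surfaces themselves. Our theorems are an analogue in higher dimension, limited to two deformation types and to one prime for each.

Several ideas are borrowed. Correspondences defined by lines with high contact are classical, and Voisin \cite{Vo} studied their action on volume forms. The use of Wirtinger's inequality to detect hyperk\"ahler subvarieties is due to Verbitsky \cite{V1}, and so is the use of dense monodromy orbits \cite{V4}. The new point is that the correspondence \eqref{eq:line}, twisted by a square root of its canonical bundle, gives a rational map between moduli spaces of sheaves for which Wirtinger's inequality is an equality. This forces the map to be regular and to deform to varieties which are no longer moduli spaces of sheaves.

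Section 2 collects what we need about lattices and moduli spaces. In section 3 we study the two correspondences; their numerical data are in Table \ref{tab}. Section 4 contains two general propositions on maps between symplectic varieties. Theorem \ref{thm:1} is proved in section 5 and Theorem \ref{thm:2} in section 6. Section 7 gives a converse and a comparison with the $2$-isogenies of $K3$ surfaces.

\section{Lattices and moduli spaces}

From now on $(n,m,k)$ is one of the two triples of Theorem \ref{thm:1}. The surface $X\subset\PP^n$ is a very general $K3$ surface of degree $h=2n-2$, so $\operatorname{Pic}X=\Z L$ with $L$ the hyperplane class. In particular $X$ contains no line. We write $T=L^\perp$ for its transcendental lattice.

\subsection{Neighbors}
Give $H^*(X,\Z)$ the Mukai form $(r,c,s)^2=c^2-2rs$ and set
\[
v=(0,L,0),\qquad \Lambda=v^\perp=\Z e\oplus\Z f\oplus T,\qquad e=(-1,0,0),\quad f=(0,0,1).
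\]
Then $e,f$ span a hyperbolic plane $U$ and $\Lambda\simeq U^3\oplus E_8(-1)^2\oplus\langle-2(n-1)\rangle$. Note that $m$ does not divide $n-1$.

We denote by $O^+$ the group of isometries which preserve the orientation of positive $3$-spaces. It does not contain $-1$. Define $\psi_0\in O^+(\Lambda_\Q)$ by
\[
\psi_0(e)=e/m,\qquad \psi_0(f)=mf,\qquad \psi_0|_T=-1 .
\]
An \textbf{$m$-neighbor} of $\Lambda$ is an even lattice $\Lambda'\subset\Lambda_\Q$ such that $\Lambda\cap\Lambda'$ has index $m$ in both. The next lemma is an instance of Kneser's method.

\begin{lemma}\label{lem:neigh}
\begin{enumerate}
\item Every $m$-neighbor of $\Lambda$ equals $\gamma\psi_0\Lambda$ for some $\gamma\in O^+(\Lambda)$.
\item Every $\psi\in O^+(\Lambda\otimes\Z[1/m])$ is a product $\gamma_0\psi_0\gamma_1\cdots\psi_0\gamma_r$ with $\gamma_i\in O^+(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\Lambda\setminus m\Lambda$ satisfy $x^2/2\equiv0\bmod m^2$, and set
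\[
\Lambda_x=\{y\in\Lambda:\ (x,y)\equiv0\bmod m\},\qquad \Lambda(x)=\Lambda_x+\Z\,x/m .
\]
Since $m\nmid n-1$, the component of $x$ in $U^3\oplus E_8(-1)^2$ is nonzero modulo $m$. So $x$ is congruent modulo $m$ to a vector $x'$ with $(x',\Lambda)=\Z$. By Eichler's criterion \cite{GHS}, an isometry of $\Lambda$ takes $x'$ to $e+(x'^2/2)f$, which is congruent to $e$. After this isometry $x=e+my$, and the condition on $x^2$ gives $y\in\Lambda_e$. Hence $\Lambda(x)=\Lambda(e)=\psi_0\Lambda$. Changing the sign of the isometry if needed, we see that every $\Lambda(x)$ has the form $\gamma\psi_0\Lambda$ with $\gamma\in O^+(\Lambda)$.

Now let $\Lambda'$ be either an $m$-neighbor or a lattice $\psi\Lambda\neq\Lambda$ as in (2). Choose $x\in\Lambda$ with $x/m\in\Lambda'\setminus\Lambda$. Then $x$ is as above and $\Lambda\cap\Lambda'\subset\Lambda_x$. In the first case the indices give $\Lambda'=\Lambda(x)$, which proves (1). In the second case $\Lambda(x)\cap\Lambda'$ is strictly larger than $\Lambda\cap\Lambda'$. So (2) follows by induction on $[\Lambda':\Lambda\cap\Lambda']$, applied to $(\gamma\psi_0)^{-1}\psi$.
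\end{proof}

\subsection{Moduli spaces of sheaves}\label{ss:mod}
Let $S_j$ be the moduli space of semistable sheaves on $X$ with Mukai vector $jv$. These sheaves are pure of dimension one and have Euler characteristic $0$. Their supports give a surjective morphism $S_j\to|jL|$. We use the following facts.

\smallskip
\textbf{(M1)} The space $S_1$ is a manifold of $K3^{[n]}$ type. For $j\geq2$, $S_j$ is a locally factorial projective symplectic variety of dimension $hj^2+2$, singular in codimension at least $4$ \cite{KLS}. Its singularities are terminal, hence rational and Cohen-Macaulay. We have $H^1(\OO_{S_j})=0$, and the holomorphic $2$-form on the smooth locus is unique up to a scalar \cite{PR1}.

\smallskip
\textbf{(M2)} There is a Hodge isometry $\theta_j:\Lambda\to H^2(S_j,\Z)$ for the Beauville-Bogomolov form \cite{PR2}. On the stable locus, $\theta_j(y)$ is the component of degree $2$ of
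\[
\rho^{-1}\,\mathrm{pr}_{S_j*}\big(\operatorname{ch}(\mathcal F)\cdot \mathrm{pr}_X^*(y\sqrt{\operatorname{td}_X})\big),
\]
where $\mathcal F$ is a quasi-universal family of similitude $\rho$. (This agrees with the usual convention up to $y\mapsto\pm y^\vee$.)

\smallskip
\textbf{(M3)} The class $\theta_j(e+tf)$ is ample for all large $t$. Indeed, for $b\gg a\gg0$ the polarization of the GIT construction is a positive multiple of the determinant line bundle of $a[\OO_X(b)]-b[\OO_X(a)]$, see \cite[4.3 and 8.1]{HL}. The Mukai vector of this class is $(b-a)\big(e+(abh/2-1)f\big)$, and the ample cone is convex.

\subsection{Generic deformations}\label{ss:gen}
Let $\Omega=\{x\in\PP(\Lambda_\C):x^2=0,\ (x,\bar x)>0\}$ be the period domain.

\begin{definition}\label{def:gen}
A period $x\in\Omega$ is generic if its Hodge group is $SO(\Lambda_\Q)$ and the real plane $\langle\re x,\im x\rangle$ contains no nonzero rational vector. A manifold of $K3^{[n]}$ type is generic if its period is.
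\end{definition}

This excludes countably many proper real analytic subsets of $\Omega$, and the condition is preserved by $O(\Lambda_\Q)$.

Let $\mathfrak M_j$ be the connected component of $(S_j,\theta_j^{-1})$ in the moduli space of marked compact K\"ahler symplectic varieties, for locally trivial deformations \cite{BaL}.

\smallskip
\textbf{(D1)} The Kuranishi family of $S_j$ is locally trivial \cite{Na}. Its base is smooth and the period map identifies it with an open subset of $\Omega$. The fibers $V$ near $S_j$ are K\"ahler symplectic varieties with a unique $2$-form up to a scalar, and their groups $H^2(V,\Z)$ form a local system. The family is versal at each of them, with tangent space $H^1(V,T_V)\simeq H^{1,1}(V)$ \cite{BaL}.

\smallskip
\textbf{(D2)} Each generic $x$ is the period of exactly one point $M_j(x)$ of $\mathfrak M_j$. This is the global Torelli theorem of \cite{V3} for $j=1$ and of \cite[Theorem 1.1]{BaL} in general.

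\smallskip
\textbf{(D3)} The monodromy group of $\mathfrak M_j$ is $O^+(\Lambda)$. For $j=1$ this follows from \cite{Mar1}, because $n-1$ is prime. By \cite{OPR} the group does not depend on $j$. Thus for $\gamma\in O^+(\Lambda)$, $M_j(\gamma x)$ is the variety $M_j(x)$ with its marking composed with $\gamma$.

\smallskip
\textbf{(D4)} The orbit of a generic period under a subgroup of finite index of $O(\Lambda)$ is dense in $\Omega$. This is a consequence of Ratner's theorem, see \cite{V4} and its erratum.

\smallskip
A generic manifold $N$ of $K3^{[n]}$ type is $M_1(x)$ for some $x$. We set $N_j=M_j(x)$ and identify $H^2(N_j,\Z)$ with $H^2(N,\Z)$ by the markings. By (D3) this does not depend on the choice of $x$.

\section{The two correspondences}

\subsection{The surface of lines}
Let $\Gamma$ be the scheme of pairs $(x,\ell)$, where $\ell$ is a line of the quadric $Q=0$ if $m=2$ and a line of $\PP^3$ if $m=3$, and where $F|_\ell$ vanishes to order at least $m$ at $x\in\ell$. In the smooth variety of all pairs $x\in\ell$, it is the zero scheme of a section of a bundle of jets. This bundle is generated by the forms of degree $m+1$, so $\Gamma$ is a smooth surface for general $F$. As $X$ contains no line, \eqref{eq:line} defines two morphisms
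\[
p_1,p_2:\Gamma\longrightarrow X,\qquad p_1(x,\ell)=x,\quad p_2(x,\ell)=y .
\]
Set $L_i=p_i^*L$.

Let $\OO(-\xi)$ be the tautological bundle on the bundle $\PP(T_X)$ of tangent directions, whose canonical class is $-2\xi$. Then $\Gamma\subset\PP(T_X)$ is cut out by the second fundamental form of the quadric ($m=2$) or of the quartic ($m=3$). Its class is therefore $2\xi+2(m-1)L$.

This form vanishes on no tangent plane of $X$. For $m=2$, a smooth quadric threefold contains no plane. For $m=3$, a triple point on a plane section imposes $6$ conditions on $F$, while pointed planes depend on $5$ parameters. Hence $p_1$ is a flat double cover, and
\begin{equation}\label{eq:K}
p_{1*}\OO_\Gamma=\OO_X\oplus\OO_X(-2(m-1)),\qquad K_\Gamma=2(m-1)L_1 .
\end{equation}
Its branch curve $B\in|4(m-1)L|$ is smooth and connected. The line bundle
\[
\mathcal L=\OO_\Gamma((m-1)L_1)
\]
is a square root of $K_\Gamma$.

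\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
$X$ & $n$ & $m$ & $\deg p_1$ & $\deg p_2$ & $K_\Gamma$ & $\chi(\mathcal L)$ & $k$\\ \hline
sextic in $\PP^4$ & $4$ & $2$ & $2$ & $8$ & $2L_1$ & $10$ & $14$\\ \hline
quartic in $\PP^3$ & $3$ & $3$ & $2$ & $18$ & $4L_1$ & $20$ & $26$\\ \hline
\end{tabular}
\end{center}
\caption{The two correspondences}\label{tab}
\end{table}

\subsection{Action on cohomology}
Let $\sigma_X$ be a nonzero $2$-form on $X$.

\begin{lemma}\label{lem:coh}
We have $p_2^*\sigma_X=-m\,p_1^*\sigma_X$ and $\deg p_2=2m^2$. Moreover
\[
p_{2*}p_1^*L=kL,\qquad\qquad p_{1*}p_2^*|_\Lambda=2m\,\psi_0 .
\]
\end{lemma}

\begin{proof}
The lines of $\PP^3$, and those of a smooth quadric threefold, form a rational variety. So the cycles $mx+y$ are all rationally equivalent, and Mumford's theorem \cite{Mu} gives $m\,p_1^*\sigma_X+p_2^*\sigma_X=0$. Integrating $\sigma_X\wedge\bar\sigma_X$ we find $\deg p_2=2m^2$.

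The Hodge structure $T_\Q$ is irreducible, so $p_2^*=-m\,p_1^*$ on $T_\Q$. Hence $p_{1*}p_2^*$ is multiplication by $2$ on $H^0$, by $-2m$ on $T$ and by $2m^2$ on $H^4$. This is $2m\psi_0$.

Let $\mathcal V$ be the rank $2$ bundle on $\Gamma$ whose fibers are the vector planes of the lines $\ell$. It contains $\OO(-L_1)$ and $\OO(-L_2)$, with quotients $\mathcal Q_1$ and $\mathcal Q_2$. Since $\mathcal Q_1(L_1)=\OO(-\xi)$, we have
\[
c_1(\mathcal Q_1)=-\xi-L_1,\qquad c_1(\mathcal Q_2)=L_2-\xi-2L_1 .
\]
By \eqref{eq:line}, the form $F$ trivialises $\mathcal Q_1^{\otimes m}\otimes\mathcal Q_2$. Thus $L_2=(m+1)\xi+(m+2)L_1$. The class of $\Gamma$ and $c_1(T_X)=0$ give $p_{1*}\xi=2(m-1)L$, so
\[
p_{1*}L_2=2(m^2+m+1)L=kL .
\]
Therefore $L_1\cdot L_2=kh$ and $p_{2*}L_1=kL$.
\end{proof}

For a sheaf $\mathcal F$ on $X$ we define
\[
\Phi(\mathcal F)=Rp_{2*}(p_1^*\mathcal F\otimes\mathcal L).
\]

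\begin{lemma}\label{lem:GRR}
The functor $\Phi$ acts on Mukai vectors by $p_{2*}p_1^*$, and the same holds in families.
\end{lemma}

\begin{proof}
By the Grothendieck-Riemann-Roch theorem the action is $y\mapsto p_{2*}(\kappa\cdot p_1^*y)$, where
\[
\kappa=\frac{\operatorname{ch}(\mathcal L)\operatorname{td}_\Gamma}{p_1^*\sqrt{\operatorname{td}_X}\;p_2^*\sqrt{\operatorname{td}_X}}
=1+\big(c_1(\mathcal L)-\tfrac12K_\Gamma\big)+\big(\chi(\mathcal L)-\deg p_1-\deg p_2\big)[\mathrm{pt}] .
\]
The second term is zero. By \eqref{eq:K},
\[
\chi(\mathcal L)=\chi(\OO_X(m-1))+\chi(\OO_X(1-m))=4+(m-1)^2h .
\]
This is $10$ for the sextic and $20$ for the quartic, that is $2+2m^2$ in both cases. Hence $\kappa=1$.
\end{proof}

\begin{remark}\label{rem:lag}
The vanishing of the last term has a geometric reason. Suppose that a surface $\Gamma$ is immersed in a product of two $K3$ surfaces as a Lagrangian, with projections of degrees $a$ and $b$. Its normal bundle is $\Omega^1_\Gamma$, so $24(a+b)=2c_2(\Gamma)-K_\Gamma^2$. By Noether's formula, any square root of $K_\Gamma$ then has Euler characteristic $a+b$.
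\end{remark}

\subsection{Images of curves}
Call a curve $C\in|jL|$ \textbf{good} if $C$ and $p_1^{-1}(C)$ are integral and $p_2$ maps $p_1^{-1}(C)$ birationally onto a curve.

\begin{lemma}\label{lem:good}
The curves which are not good lie in a closed subset of codimension at least $2$ of $|jL|$.
\end{lemma}

\begin{proof}
We have $\dim|jL|=d$ with $d=hj^2/2+1$. For $a+b=j$ with $a,b\geq1$, the image of $|aL|\times|bL|$ has codimension $abh-1\geq3$. So we may assume $C$ integral.

If $C$ meets $B$ transversally at one point at least, then $p_1^{-1}(C)$ is integral. The curves which are tangent to $B$ or contain it form an irreducible hypersurface, the cone over the dual variety of $B$. Its general member cuts on $B$ one double point and $C\cdot B-2>0$ simple points. So the curves with no transversal point have codimension at least $2$.

It remains to exclude an irreducible subvariety $\Sigma\subset|jL|$ of codimension at most $1$ for whose general member $p_2$ is not birational on $p_1^{-1}(C)$. Embed $X$ in $\PP^d$ by $|jL|$. Let $\Gamma^\circ\subset\Gamma$ be the dense open set of points $z$ such that $p_1(z)\ne p_2(z)$ and the fiber of $p_2$ through $z$ is finite.

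The pairs $(z,z')$ with $z\in\Gamma^\circ$, $z'\neq z$ and $p_2(z)=p_2(z')$ form a set of dimension at most $2$. For such a pair, the points $x=p_1(z)$ and $x'=p_1(z')$ are distinct, since otherwise two distinct lines would contain both $x$ and $p_2(z)$. The curves through $x$ and $x'$ thus form a $\PP^{d-2}$.

On the other hand, the triples $(C,z,z')$ with $C\in\Sigma$ and $x,x'\in C$ form a set of dimension at least $\dim\Sigma+1\ge d$. It follows that $\Sigma$ is a hypersurface, and that there is an irreducible surface $W$ of pairs whose spaces $\PP^{d-2}$ are contained in $\Sigma$. Both maps $x,x':W\to X$ are dominant. The spaces $\PP^{d-2}$ depend on two parameters, because a line meets $X$ in finitely many points. So infinitely many of them pass through a general point of $\Sigma$, and they lie in the tangent hyperplane at this point. Hence $\Sigma$ is a hyperplane. In other words, all the lines $xx'$ pass through a fixed point $o\in\PP^d$.

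Let $\pi:X\dashrightarrow Y$ be the projection from $o$ onto its image, which is a surface. Write $\sigma_X=u\,\pi^*\tau$, with $\tau$ a rational $2$-form on $Y$ and $u\in\C(X)$. By Lemma \ref{lem:coh} we have $x^*\sigma_X=x'^*\sigma_X$ on $W$, hence $u(x)=u(x')$. So $K=\C(Y)(u)$ is a proper subfield of $\C(X)$. The form $\sigma_X$ descends to a smooth projective model of $K$, where it is regular because it is a multiple of its own trace.

If $[\C(X):K]=2$, then $X$ has a symplectic involution. This is impossible, since its Picard number would be at least $9$ \cite{N1}. So $[\C(X):K]\geq3$. A line meets $X$ in at most $2$ points if $j\geq2$, and in at most $4$ points if $j=1$. Thus $j=1$ and $K=\C(Y)$. But $Y$ is a plane if $X$ is a quartic, and has degree at most $6/3=2$ if $X$ is a sextic. It is rational and carries no regular $2$-form, a contradiction.
\end{proof}

\section{Wirtinger's inequality and finite morphisms}

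\subsection{Background}\label{ss:back}
In this section $V$ and $V'$ are varieties $S_j$ and $S_{j'}$, or small deformations of them. We set $\dim V=2r$. An open subset is \textbf{big} if its complement is analytic of codimension at least $2$. We refer to \cite{BaL} for the following properties.

The group $H^2(V,\Q)$ is a pure Hodge structure and injects into the cohomology of a resolution. The space $H^{2,0}(V)$ is spanned by the symplectic form of $V_{\reg}$, which extends to the resolution. The K\"ahler classes form an open subset of $H^{1,1}(V,\mathbb R)$ and have positive square. Fujiki's relation holds:
\begin{equation}\label{eq:fuj}
\int_V\alpha^{2r}=c_V\,(\alpha,\alpha)^r,\qquad c_V>0 .
\end{equation}

For a big open subset $V^\circ\subset V_\reg$, the restriction $H^2(V,\Q)\to H^2(V^\circ,\Q)$ is injective. Indeed, a class in the kernel becomes on a resolution a combination of exceptional divisors which is numerically trivial over $V$, and so it is zero.

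\begin{lemma}\label{lem:metric}
Let $\alpha$ be a K\"ahler class on $V$ and $\sigma$ a holomorphic $2$-form with $(\re\sigma,\re\sigma)=(\alpha,\alpha)$. There is a unique closed positive current $\omega$ in the class $\alpha$, with bounded local potentials, such that $\omega^{2r}=(\re\sigma)^{2r}$. It is smooth on $V_\reg$, and $(\omega,\re\sigma,\im\sigma)$ is a hyperk\"ahler structure there.
\end{lemma}

\begin{proof}
The two sides of the equation have the same mass by \eqref{eq:fuj}. By \cite{EGZ} and \cite{Pa} the solution exists, is unique, and is a Ricci-flat K\"ahler metric on $V_\reg$. By the Bochner principle of \cite[Theorem A]{CGGN}, every holomorphic tensor on $V_\reg$ is parallel.

So $\sigma$ and the Hermitian endomorphism $\sigma^*\sigma$ of the tangent bundle are parallel. The restrictions of $\sigma$ to the eigenspaces of $\sigma^*\sigma$ are parallel, hence holomorphic, $2$-forms. By uniqueness of the $2$-form there is a single eigenspace. Thus $\omega$ and $\lambda\sigma$ form a hyperk\"ahler structure for some constant $\lambda>0$. The equation $\omega^{2r}=(\re\sigma)^{2r}$ gives $\lambda=1$.
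\end{proof}

A \textbf{Hodge similitude} is an isomorphism of Hodge structures $\varphi:H^2(V',\Q)\to H^2(V,\Q)$ which multiplies the quadratic form by a positive constant.

\begin{lemma}\label{lem:wirt}
Let $V^\circ\subset V_\reg$ be big, let $g:V^\circ\to V'_\reg$ be holomorphic, and let $\varphi$ be a Hodge similitude with $g^*y=\varphi(y)|_{V^\circ}$ for all $y$. Let $\alpha'$, $\sigma'$, $\omega'$ be as in Lemma \ref{lem:metric} on $V'$. Then $g$ is an immersion and
\[
\int_{V^\circ}(g^*\omega')^{2r}\ \geq\ \int_V\varphi(\alpha')^{2r}.
\]
If equality holds, then the images of the tangent spaces of $V^\circ$ are quaternionic subspaces, and $(g^*\omega')^{2r}=(\re g^*\sigma')^{2r}$.
\end{lemma}

\begin{proof}
The form $\sigma=g^*\sigma'$ extends to $V_\reg$ and has class $\varphi(\sigma')\neq0$. So it is symplectic and $g$ is an immersion.

Let $I$ and $J$ be the complex structures of $V'_\reg$ with K\"ahler forms $\omega'$ and $\re\sigma'$. On an $I$-complex subspace of dimension $2r$, the form $\omega'^{2r}/(2r)!$ is the Riemannian volume form. Wirtinger's inequality for $J$ then gives $(\re\sigma)^{2r}\le(g^*\omega')^{2r}$ at each point, with equality only if the subspace is stable under $J$. Finally $(\re\sigma,\re\sigma)=(\varphi\alpha',\varphi\alpha')$, because $\varphi$ is a similitude. So $\int(\re\sigma)^{2r}=\int\varphi(\alpha')^{2r}$ by \eqref{eq:fuj}.
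\end{proof}

Monge-Amp\`ere measures of bounded potentials put no mass on proper analytic subsets. Hence, if $g$ extends to a morphism $\tilde g:W\to V'$ on a modification $W$ of $V$, then
\begin{equation}\label{eq:BT}
\int_{V^\circ}(g^*\omega')^{2r}=\int_W(\tilde g^*\alpha')^{2r}.
\end{equation}

\subsection{Extension of rational maps}

\begin{proposition}\label{prop:ext}
In Lemma \ref{lem:wirt}, suppose that $V=S_j$, $V'=S_{j'}$ and that $g$ is algebraic. Suppose that $\varphi(\alpha')$ is ample for some ample class $\alpha'$. Then $g$ extends to a finite morphism $V\to V'$ with $g^*=\varphi$.
\end{proposition}

\begin{proof}
We may assume $\alpha'$ very ample. Since $V$ is locally factorial, the pull-back of its linear system extends to a linear system on $V$, of class $\varphi(\alpha')$. Let $W$ be the normalisation of the graph of $g$, with projections $\pi$ and $\tilde g$. Set $A=\pi^*\varphi(\alpha')$ and $A'=\tilde g^*\alpha'$. Both classes are nef and $A+A'$ is ample. Moreover $A=A'+E$, where the effective Cartier divisor $E$ is the inverse image of the base scheme.

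By Lemma \ref{lem:wirt} and \eqref{eq:BT},
\[
0\ \geq\ A^{2r}-A'^{2r}=\sum_{i=0}^{2r-1}E\cdot A^i\cdot A'^{\,2r-1-i}.
\]
All the terms of the sum are nonnegative, so they vanish. Then $E\cdot(A+A')^{2r-1}=0$, whence $E=0$. Thus the system has no base point and $g$ is a morphism. It is finite since $\varphi(\alpha')$ is ample. The equality $g^*=\varphi$ can be checked on $V^\circ$.
\end{proof}

\subsection{Deformation of finite morphisms}
Call a morphism $g:V\to V'$ \textbf{admissible} if it is finite, $g^*$ is a Hodge similitude, and $g^{-1}(V'_\reg)$ is big.

\begin{lemma}\label{lem:arc}
Let $g$ be admissible and let $\alpha'$ be a K\"ahler class on $V'$. Then the triple $(V,V',g)$ has a formal deformation over $\C[[t]]$ for which the Kodaira-Spencer class of $V$ in $H^{1,1}(V)$ is a nonzero multiple of $g^*\alpha'$.
\end{lemma}

\begin{proof}
Set $V^\circ=V_\reg\cap g^{-1}(V'_\reg)$ and choose $\sigma'$, $\omega'$ as in Lemma \ref{lem:metric}. By \eqref{eq:BT} with $W=V$, equality holds in Lemma \ref{lem:wirt}. So $g^*\omega'$ and $\sigma=g^*\sigma'$ form a hyperk\"ahler structure on $V^\circ$, and $g$ is holomorphic for all its complex structures.

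The class $g^*\alpha'$ is K\"ahler because $g$ is finite \cite{GK}. The current $g^*\omega'$ lies in this class, has bounded potentials and satisfies $(g^*\omega')^{2r}=(\re\sigma)^{2r}$. It is therefore the current $\omega$ given by Lemma \ref{lem:metric}. Hence the hyperk\"ahler structure of $V^\circ$ extends to $V_\reg$.

Consider the twistor families of $V_\reg$ and $V'_\reg$ over a disc with coordinate $t$, centered at the given complex structures. The map $g\times\mathrm{id}$ is holomorphic on the part lying over $V^\circ$. Restricting to $R_i=\C[t]/(t^{i+1})$, we obtain compatible deformations of $V_\reg$, of $V'_\reg$ and of $g|_{V^\circ}$.

These deformations extend across the singular loci. Let $\iota:V_\reg\to V$ be the inclusion and $\OO_i$ the deformed structure sheaf. As $V$ is Cohen-Macaulay and singular in codimension at least $3$, we have $\iota_*\OO_0=\OO_V$ and $R^1\iota_*\OO_0=0$ \cite[Chapter II]{BS}. By induction on $i$, the sheaf $\iota_*\OO_i$ is flat over $R_i$ and reduces to $\iota_*\OO_{i-1}$. Lifting the coordinates of a local embedding of $V$, one sees that it defines a complex space $V_i$. In the same way we get $V'_i$.

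The map extends too. Since $V$ is normal and $V^\circ$ is big, functions on $V_i$ extend uniquely across the complement of $V^\circ$, again by induction on $i$. Applying this to the pull-backs of local functions on $V'_i$ gives compatible morphisms $V_i\to V'_i$ which deform $g$.

Finally, the Kodaira-Spencer class of a twistor family corresponds under $\sigma$ to a nonzero multiple of the Dolbeault class of $\omega$. This class is the restriction to $V_\reg$ of $g^*\alpha'\in H^{1,1}(V)\simeq H^1(V,T_V)$. The restriction map on $H^1(V,T_V)$ is injective, because $T_V=\iota_*T_{V_\reg}$.
\end{proof}

\begin{proposition}\label{prop:def}
Let $g:S_j\to S_{j'}$ be admissible. There is a nonempty open subset of the Kuranishi space of $S_j$ over which every fiber has an admissible morphism to a small deformation of $S_{j'}$, acting on $H^2$ by the parallel transport of $g^*$.
\end{proposition}

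\begin{proof}
Let $D$ and $D'$ be the two Kuranishi spaces. Let $\mathcal H\to D\times D'$ be the space of morphisms between the fibers, which is open in a relative Douady space. We give it the reduced structure. Near $g$ all its points are admissible, since the action on cohomology is locally constant and fiber dimensions of proper maps are upper semicontinuous.

Choose a smooth point $g_1:V\to V'$ of $\mathcal H$ near $g$. By versality, each formal deformation of Lemma \ref{lem:arc} is a formal arc through $g_1$ in the space of morphisms. It lies in $\mathcal H$ because $\C[[t]]$ is reduced. So the image of the differential of $\mathcal H\to D$ at $g_1$ contains $g_1^*\alpha'$ for every K\"ahler class $\alpha'$ of $V'$. These classes span $H^{1,1}(V)$, as $g_1^*$ is an isomorphism. Hence $\mathcal H\to D$ is a submersion at $g_1$, and its image contains an open set.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

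We first construct the map for the moduli spaces of sheaves on $X$.

\begin{proposition}\label{prop:alg}
For every $j\geq1$, the functor $\Phi$ induces an admissible morphism $g:S_j\to S_{jk}$ with $g^*\circ\theta_{jk}=\theta_j\circ 2m\psi_0$.
\end{proposition}

\begin{proof}
Let $Z\subset|jL|$ be the closed subset of Lemma \ref{lem:good}, and let $S^\circ\subset S_j$ be the inverse image of its complement. Its points are torsion-free sheaves of rank one on integral curves, so they are stable.

The open set $S^\circ$ is big. Suppose indeed that a prime divisor $E$ maps into $Z$. It is Cartier and trivial on a general fiber of $S_j\to|jL|$. By (M2) the Picard number of $S_j$ is $2$, so $E$ is numerically a nonzero multiple of the pull-back of the hyperplane class. But $E$ has degree zero on a curve which maps onto a line disjoint from $Z$. This is a contradiction.

Let $\mathcal F\in S^\circ$ have support $C$. As $p_1$ is finite and flat, $p_1^*\mathcal F\otimes\mathcal L$ is torsion-free of rank one on the integral curve $p_1^{-1}(C)$. On this curve $p_2$ is finite and birational. So $\Phi(\mathcal F)$ is a torsion-free sheaf of rank one on an integral curve, and it is stable. By Lemmas \ref{lem:coh} and \ref{lem:GRR} its Mukai vector is $jkv$. The construction takes flat families to flat families, and so defines a morphism $g$ from $S^\circ$ to the smooth locus of $S_{jk}$.

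Apply Lemma \ref{lem:GRR} to a quasi-universal family on $S^\circ$. By (M2), the projection formula and Lemma \ref{lem:coh}, we get for $y\in\Lambda$
\[
g^*\theta_{jk}(y)=\theta_j(p_{1*}p_2^*y)|_{S^\circ}=\theta_j(2m\psi_0y)|_{S^\circ}.
\]
The map $2m\psi_0$ is a Hodge similitude. It takes $e+tf$ to $2(e+m^2tf)$, so by (M3) it takes some ample class to an ample class. We conclude by Proposition \ref{prop:ext}.
\end{proof}

Fix $j$. For a generic period $x$, consider the following assertion.

\smallskip
$(*_x)$ \emph{There is a finite morphism $g:M_j(x)\to M_{jk}(\psi_0^{-1}x)$ which acts on $\Lambda$ by $2m\psi_0$, and which is an immersion into the smooth locus on a big open subset.}

\smallskip
By Propositions \ref{prop:alg} and \ref{prop:def} and by (D1), such a morphism exists between marked varieties of $\mathfrak M_j$ and $\mathfrak M_{jk}$ whenever the period $x$ of the source lies in a certain nonempty open set $\Omega^\circ\subset\Omega$. The period of the target is then $\psi_0^{-1}x$, since $g^*$ is a morphism of Hodge structures. By (D2), $(*_x)$ holds for every generic $x\in\Omega^\circ$.

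Now consider the group
\[
G=\{\gamma\in O^+(\Lambda):\ \psi_0^{-1}\gamma\psi_0\in O^+(\Lambda)\}.
\]
It contains the congruence subgroup of level $m^2$ of $O^+(\Lambda)$, so it has finite index. Let $\gamma\in G$ and $\gamma'=\psi_0^{-1}\gamma\psi_0$. By (D3), the two varieties in $(*_{\gamma x})$ are those in $(*_x)$, with markings changed by $\gamma$ and $\gamma'$. Since $\gamma^{-1}\psi_0\gamma'=\psi_0$, the two assertions are equivalent. By (D4), the $G$-orbit of any generic period meets $\Omega^\circ$. Hence $(*_x)$ holds for all generic $x$.

Finally let $\psi$ be an $m$-isogeny as in the theorem. Choose markings of $M$ and $N$ in $\mathfrak M_1$. Then $\psi\in O^+(\Lambda_\Q)$ and $\psi\Lambda$ is an $m$-neighbor of $\Lambda$. By Lemma \ref{lem:neigh}(1), $\psi=\gamma_0\psi_0\gamma_1$ with $\gamma_i\in O^+(\Lambda)$. By (D3) we may change the markings so that $\psi=\psi_0$. If $x$ is the period of $M$, then the period of $N$ is $\psi_0^{-1}x$, and $(*_x)$ is the statement of the theorem. \qed

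\section{Proof of Theorem \ref{thm:2}}

Choose markings of $M$ and $N$ in $\mathfrak M_1$. By Lemma \ref{lem:neigh}(2) we can write $\psi=\gamma_0\psi_0\gamma_1\cdots\psi_0\gamma_r$. Changing the marking of $N$, we may assume $\gamma_r=1$. Let $x_0$ be the period of $M$ and set
\[
x_{i+1}=(\gamma_i\psi_0)^{-1}x_i,\qquad 0\leq i<r .
\]
These periods are generic and $x_r$ is the period of $N$. Each $\gamma_i\psi_0$ is an $m$-isogeny from the cohomology of $M_1(x_{i+1})$ to that of $M_1(x_i)$. Theorem \ref{thm:1}, applied with $j=k^i$, gives finite morphisms
\[
M=M_1(x_0)\longrightarrow M_k(x_1)\longrightarrow M_{k^2}(x_2)\longrightarrow\cdots\longrightarrow M_{k^r}(x_r)=N_{k^r}
\]
acting by $2m\gamma_i\psi_0$. Their composite is finite and acts by $(2m)^r\psi$. \qed

\section{Isogenies and isometries}

The first part of the next proposition explains why the target has to be enlarged. The second part is a converse to our theorems. Like the case of odd rank in \cite{BSV}, it rests on the parity of the rank.

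\begin{proposition}\label{prop:conv}
Let $M$ and $N$ be generic manifolds of $K3^{[n]}$ type.
\begin{enumerate}
\item Every dominant meromorphic map $M\dashrightarrow N$ is bimeromorphic. In particular it does not induce a multiple of an $m$-isogeny.
\item For every nonconstant holomorphic map $g:M\to N_j$, the map $g^*$ is a rational multiple of a Hodge isometry $H^2(N,\Q)\to H^2(M,\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The manifold $N$ contains no divisor. So the finite part of the Stein factorisation of a resolution of the map is \'etale, by purity of the branch locus. It has degree one because $N$ is simply connected. A bimeromorphic map induces an isometry of the integral lattices.

(2) The map $g^*$ is nonzero on a K\"ahler class, and both Hodge structures are irreducible, so it is an isomorphism. The Hodge groups are the full special orthogonal groups, so $g^*$ multiplies the quadratic form by a rational number $c$. Comparing discriminants shows that $c^{23}$ is a square, hence so is $c$.
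\end{proof}

\begin{corollary}\label{cor:sub}
Let $N$ be a generic manifold of $K3^{[4]}$ type (resp.\ of $K3^{[3]}$ type). Then $N_{14}$ (resp.\ $N_{26}$) contains an irreducible compact analytic subvariety of dimension $8$ (resp.\ $6$) which meets the smooth locus.
\end{corollary}

\begin{proof}
If $N=M_1(x)$, apply Theorem \ref{thm:1} with $M=M_1(\psi_0x)$ and $j=1$.
\end{proof}

\begin{remark}
Let $Y\dashrightarrow Y'$ be the quotient of a $K3$ surface by a symplectic involution, for instance one of the $2$-isogenies of \cite{BL}. Its graph is a smooth Lagrangian surface, and $p_{1*}p_2^*$ is a similitude on the orthogonal complement of the eight exceptional curves of $Y'$. But it kills these curves, and the quotient map exists only where their classes remain algebraic. For the correspondences of section 3, the map $p_{1*}p_2^*$ is a similitude on the orthogonal complement of the single class $v$. This complement is the whole of $H^2(S_j,\Z)$, which is why no condition on the periods remains.
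\end{remark}

\begin{remark}
We do not know if Theorem \ref{thm:2} holds for all $n$ and all rational Hodge isometries. To treat another prime $m$ by the same method, one needs a correspondence which multiplies the $2$-form by $\pm m$ and satisfies Lemmas \ref{lem:GRR} and \ref{lem:good}. By Remark \ref{rem:lag}, the first of these lemmas holds for every immersed Lagrangian surface whose canonical bundle is a square.
\end{remark}

\begin{thebibliography}{CGGN}

\bibitem[BaL]{BaL} B. Bakker, C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. reine angew. Math. 790 (2022).

\bibitem[BS]{BS} C. B\u anic\u a, O. St\u an\u a\c sil\u a, \emph{Algebraic methods in the global theory of complex spaces}, Wiley (1976).

\bibitem[BL]{BL} M.J. Bertin, O. Lecacheux, \emph{Ap\'ery-Fermi pencil of $K3$-surfaces and their $2$-isogenies}, arXiv preprint (April 2018).

\bibitem[BSV]{BSV} S. Boissi\`ere, A. Sarti, D. Veniani, \emph{On prime degree isogenies between $K3$ surfaces}, Rend. Circ. Mat. Palermo (2) 66 (2017).

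\bibitem[Bu]{Bu} N. Buskin, \emph{Every rational Hodge isometry between two $K3$ surfaces is algebraic}, J. reine angew. Math. 755 (2019).

\bibitem[Ch]{Ch} X. Chen, \emph{Self rational maps of $K3$ surfaces}, arXiv:1008.1619.

\bibitem[CGGN]{CGGN} B. Claudon, P. Graf, H. Guenancia, P. Naumann, \emph{K\"ahler spaces with zero first Chern class: Bochner principle, Albanese map and fundamental groups}, J. reine angew. Math. 786 (2022).

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem[GK]{GK} P. Graf, T. Kirschner, \emph{Finite quotients of three-dimensional complex tori}, Ann. Inst. Fourier 70 (2020).

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G.K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press (2010).

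\bibitem[In]{In} H. Inose, \emph{Defining equations of singular $K3$ surfaces and a notion of isogeny}, Proceedings of the International Symposium on Algebraic Geometry, Kinokuniya (1978).

\bibitem[KLS]{KLS} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

\bibitem[Ma]{Ma} S. Ma, \emph{On $K3$ surfaces which dominate Kummer surfaces}, arXiv:0905.4107.

\bibitem[Mar1]{Mar1} E. Markman, \emph{Integral constraints on the monodromy group of the hyperk\"ahler resolution of a symmetric product of a $K3$ surface}, Internat. J. Math. 21 (2010).

\bibitem[Mar2]{Mar2} E. Markman, \emph{Rational Hodge isometries of hyper-K\"ahler varieties of $K3^{[n]}$ type are algebraic}, Compos. Math. 160 (2024).

\bibitem[Mu]{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem[Na]{Na} Y. Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. reine angew. Math. 599 (2006).

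\bibitem[N1]{N1} V.V. Nikulin, \emph{Finite groups of automorphisms of K\"ahlerian $K3$ surfaces}, Trudy Moskov. Mat. Obshch. 38 (1979).

\bibitem[Nik]{Nik} V.V. Nikulin, \emph{On rational maps between $K3$ surfaces}, in: Constantin Carath\'eodory: an international tribute, World Scientific (1991).

\bibitem[OPR]{OPR} C. Onorati, A. Perego, A. Rapagnetta, \emph{Locally trivial monodromy of moduli spaces of sheaves on $K3$ surfaces}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem[O]{O} OpenAI, \emph{The rational Hodge conjecture for products of $K3$ surfaces}, preprint (2026), github.com/openai/math.

\bibitem[Pa]{Pa} M. P\u aun, \emph{Regularity properties of the degenerate Monge-Amp\`ere equations on compact K\"ahler manifolds}, Chin. Ann. Math. Ser. B 29 (2008).

\bibitem[PR1]{PR1} A. Perego, A. Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on $K3$ and Abelian surfaces}, Algebr. Geom. 10 (2023).

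\bibitem[PR2]{PR2} A. Perego, A. Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on $K3$ and Abelian surfaces}, Adv. Math. 440 (2024).

\bibitem[SI]{SI} T. Shioda, H. Inose, \emph{On singular $K3$ surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten (1977).

\bibitem[V1]{V1} M. Verbitsky, \emph{Tri-analytic subvarieties of hyperk\"ahler manifolds}, Geom. Funct. Anal. 5 (1995).

\bibitem[V2]{V2} M. Verbitsky, \emph{Trianalytic subvarieties of the Hilbert scheme of points on a $K3$ surface}, Geom. Funct. Anal. 8 (1998).

\bibitem[V3]{V3} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013); erratum, Duke Math. J. 169 (2020).

\bibitem[V4]{V4} M. Verbitsky, \emph{Ergodic complex structures on hyperk\"ahler manifolds}, Acta Math. 215 (2015); erratum, arXiv:1708.05802.

\bibitem[Vo]{Vo} C. Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, in: The Fano Conference, Univ. Torino (2004).

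\end{thebibliography}
\end{document}
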